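# On the partial regularity of solutions to semilinear generalized Tricomi and wave equations with discontinuous initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded solutions of $Pu=f(t,x,u)$ in $n$ space dimensions, where $f$ is $C^\infty$ and $P$ is the generalized Tricomi operator $\partial_t^2-t^m\Delta$ or a wave operator with $C^\infty$ coefficients. The data may be conormal, or may jump across finitely many $C^\infty$ hypersurfaces in arbitrary position. We prove that $u$ has Taylor expansions of all orders outside a subset of space-time of Hausdorff dimension at most $n$. No restriction is placed on interactions or caustics. The bound is sharp, and it holds although the singular support can have interior points. The proof shows that the equation preserves the class of functions that are approximated by semialgebraic functions faster than any power. We also construct bounded local solutions of the Riemann problem with polyhedral jumps, for all $m$ and $n$.

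## §1. Introduction

This paper concerns the size of the set on which a solution of
$$Pu=f(t,x,u)\quad\text{in }(0,T)\times\mathbb R^n,\qquad (u,\partial_tu)|_{t=0}=(\varphi_0,\varphi_1)\tag{1.1}$$
can be singular. Here $n\ge1$, $f$ is real and $C^\infty$ on $[0,T]\times\mathbb R^n\times\mathbb R$, and $P$ is one of the following operators:

$(P_1)$ $P=\partial_t^2-t^m\Delta$, with an integer $m\ge1$;

$(P_2)$ $P=\partial_t^2-\sum a_{ij}(t,x)\partial_i\partial_j+\text{lower order terms}$, where $(a_{ij})$ is uniformly positive definite and all coefficients are real, smooth and bounded with all their derivatives.

Each of $\varphi_0,\varphi_1$ is real and is a finite sum of functions of the following types:

$(A_1)$ $g(x,x/|x|)$, with $g\in C^\infty(\mathbb R^{2n})$;

$(A_2)$ $g\,1_{\{\rho_1>0,\dots,\rho_N>0\}}$, with $g,\rho_i\in C^\infty(\mathbb R^n)$ and $d\rho_i\ne0$ on $\{\rho_i=0\}$;

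$(A_3)$ a Lagrangian distribution of order less than $-n/4$, for instance one conormal to a $C^\infty$ submanifold.

No transversality is required in $(A_2)$. A *bounded solution* is a real $u\in L^\infty_{\rm loc}([0,T]\times\mathbb R^n)$ satisfying Duhamel's formula (4.1).

For a function $g$ on an open subset of $\mathbb R^d$, put $\|g\|_{z,h}=(h^{-d}\int_{B(z,h)}|g|^2)^{1/2}$. Following Calderón and Zygmund [5], we call $z$ a *regular point* of $u$ if for every $l$ there is a polynomial $\mathsf T_z^l$ of degree at most $l$ with
$$\|u-\mathsf T^l_z\|_{z,h}=o(h^l),\qquad h\to0.$$
These polynomials are unique, so they are the truncations of one Taylor series. Let $\Sigma(u)$ be the set of points that are not regular.

**Theorem 1.1.** *Let $u$ be a bounded solution of (1.1) under the assumptions above.*

*(i) $\dim_H\Sigma(u)\le n$. Moreover, $\dim_H\Sigma(u(t,\cdot))\le n-1$ for every $t\in(0,T]$.*

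*(ii) Let $Q=(0,T)\times(-R,R)^n$, $s>n$ and $\eta>0$. There are $v\in C^\infty(\mathbb R^{1+n})$ and balls with radii $r_i$, $\sum r_i^s<\eta$, such that at every point of $Q$ outside these balls, $u$ is regular and has the same Taylor series as $v$.*

*(iii) If $u$ is locally Hölder continuous, then $u(y)-\mathsf T_z^l(y)=O(|y-z|^{l+1})$ for every regular point $z$ and every $l$.*

This is a consequence of an invariance property. A *box* is a product of bounded open intervals, and the complexity of a semialgebraic function is recalled in §2. We call $u\in L^2(Q)$ **tame** on the box $Q$ if for every $k$ there is a $D$ with the following property. For all large $N$ there are semialgebraic functions $g_1,\dots,g_N$ of complexity at most $D$ such that
$$|g_i|\le N^D,\qquad \|u-(g_1+\dots+g_N)\|_{L^2(Q)}\le N^{-k}.\tag{1.2}$$

**Theorem 1.2.** *Let $P$ satisfy $(P_1)$ or $(P_2)$, and let $\varphi_0,\varphi_1$ be tame on every box. Then every bounded solution of (1.1) is tame on every box $(0,T)\times(-R,R)^n$, and $u(t,\cdot)$ is tame on every box for each $t\in(0,T]$.*

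Bounded solutions of the Riemann problem exist in every dimension.

**Theorem 1.3.** *Let $P=\partial_t^2-t^m\Delta$ with $m\ge0$, and let $f$ have compact support in $x$. Let each of $\varphi_0,\varphi_1$ be a finite sum $\sum g_j1_{\Omega_j}$, with real $g_j\in C_0^\infty(\mathbb R^n)$ and convex polyhedra $\Omega_j$, and let $\varphi_0$ be continuous. Then (1.1) has a unique bounded solution for small $T$, and it is Hölder continuous. In particular, it has pointwise Taylor expansions of all orders outside a set of dimension at most $n$.*

**Remark 1.1.** The dimension $n$ is attained by a plane wave. The set $\Sigma(u)$ cannot be replaced by the singular support, which may have interior points (Example 6.2). Proposition 6.1 gives a quantitative form of Theorem 1.1 at each scale.

**Remark 1.2.** In Theorems 1.1 and 1.2 the time $T$ need not be small, and the waves may focus and interact in any way. The proofs also apply to vector-valued $u$ with scalar $P$.

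**Remark 1.3.** Boundedness is a hypothesis in Theorem 1.1. Besides the case of Theorem 1.3, it holds for short times under $(P_2)$ when the data have compact support and lie in $H^s\times H^{s-1}$ with $s>n/2$, and $f$ has compact support in $x$. We bound the size of $\Sigma(u)$ but do not locate it, and we do not treat nonlinearities involving $\nabla u$.

**Remark 1.4.** Part (iii) of [23, Theorem 1.1] asserts that, for two crossing jumps in the plane, $u$ is in general not $C^2$ off the cuspidal cone and wedges. This is deduced there from a linear example, and that example cannot be correct. For $t>0$ the linear propagator is a sum of two Fourier integral operators with phases $x\cdot\xi\pm\frac{2}{m+2}t^{(m+2)/2}|\xi|$, so the linear solution is $C^\infty$ off those surfaces. We do not use that assertion.

Our starting point is the work of Ruan, Witt and Yin [23] on $(P_1)$. They proved local existence and conormal regularity for a point singularity and for a jump across one hyperplane. For two crossing jumps they proved existence when $n=2$ and $m\le9$. See [24] for higher order equations, and Beals [2] for $m=1$ and more regular data.

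For strictly hyperbolic equations, Bony [3] showed that two transversal conormal waves produce no new singularities. For three waves in the plane, Melrose and Ritter [19] and Bony [4] confined the new singularities to a light cone. Such singularities do occur [22, 25, 26]. Discontinuous data were treated in [7, 20, 21], and particular caustics in [9, 18], among other papers. Each of these results is tied to one configuration, whereas in general the new waves meet the old ones and the process need not stop. Some structure in the data is needed, since singularities issuing from one point can otherwise spread into the solid light cone [1].

The closest predecessor of Theorem 1.1 is the work of Lebeau [15, 16]. He allows unrestricted interactions for the flat wave operator, and bounds the wave front set using diagram expansions and subanalytic geometry. This locates the singularities, but requires real analytic geometry and Sobolev regularity above the embedding threshold. We know of no earlier bound on the singular set under unrestricted interactions for $C^\infty$ geometry, for discontinuous data, or for a degenerate operator.

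The proof does not follow individual waves. A direct iteration of (1.2) fails, because each step raises the number of pieces to a power. We therefore count geometry and amplitude separately. We allow only $h^{-\varepsilon}$ semialgebraic pieces, with $\varepsilon$ arbitrarily small, but on each piece we allow polynomials of degree about $h^{-\sigma}$, with $\sigma>0$ fixed. Let $\theta_\sigma(u)$ be the best exponent in the resulting error $O(h^\theta)$.

Composition with $f$ and integration against the fundamental solution can both be carried out without letting the polynomials affect the number of pieces. Hence neither decreases $\theta_\sigma$. The Duhamel operator also gains $\delta>0$ derivatives, so it improves the error by $h^{\sigma\delta}$. The equation then gives $\theta_\sigma(u)\ge\theta_\sigma(u)+\sigma\delta$, which forces $\theta_\sigma(u)=\infty$.

Measuring a function by its rate of semialgebraic approximation is an idea of Yomdin [30]. Lemma 2.2 is an elementary, approximate relative of the Yomdin–Gromov lemma [12]. DeVore and Lucier [10] showed that scalar conservation laws in one dimension preserve classes defined by nonlinear approximation.

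In §2 we collect preliminaries and prove the decomposition lemma. The calculus of $\theta_\sigma$ is developed in §3 and applied to the linear equations in §4. Local existence is proved in §5, and the proofs of the theorems are completed in §6.

We write $I=(0,1)$ and $\langle\xi\rangle=1+|\xi|$. A *family* is indexed by small $h>0$, and constants never depend on $h$.

## §2. Some preliminaries

A subset of $\mathbb R^l$ has *complexity at most $D$* if $l\le D$ and it is a Boolean combination of at most $D$ sets $\{q>0\}$, where the $q$ are real polynomials of degree at most $D$. Their coefficients are unrestricted. The complexity of a map is that of its graph, and $\mathbb C$ is identified with $\mathbb R^2$. *Bounded complexity* means a bound independent of the parameters $h$ and $N$ used below.

We use three standard facts; see [11] and [31, Chapter 5].

(S1) A set defined by a first-order formula of bounded length from sets of bounded complexity has bounded complexity.

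(S2) A subset of $\mathbb R$ of bounded complexity has boundedly many components. In $\mathbb R^d$, the boundary of a semialgebraic set has dimension less than $d$. So does the set of points near which a semialgebraic function on a box is not $C^r$.

(S3) A subset of a fixed box in $\mathbb R^d$, of bounded complexity and dimension less than $d$, is covered by $C\rho^{1-d}$ balls of radius $\rho$, for $0<\rho\le1$.

We also use three facts about polynomials of degree at most $\mu$, where $\mu\ge1$ is an integer.

(J1) On $[0,1]^d$ one has Markov's inequality $\sup|\partial_ip|\le2\mu^2\sup|p|$, and also $\sup|p|\le C\mu^d\|p\|_{L^2}$.

(J2) On a closed box, these polynomials approximate a $C^\infty$ function uniformly with error $O(\mu^{-k})$ for every $k$. The orthogonal projection onto them approximates $g\in H^\delta$ with $L^2$ error at most $C\mu^{-\delta}\|g\|_{H^\delta}$ [6].

(J3) There are real linear operators $\Pi_\mu$ from $L^2(I^d)$ to the polynomials of degree at most $2d\mu$ that fix polynomials of degree at most $\mu$ and are bounded on both $L^2$ and $L^\infty$, uniformly in $\mu$.

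For $d=1$, the operator in (J3) is a smooth truncation of the Legendre series, that is, the operator of [8, §2.6] acting on zonal functions on $S^2$. For $d>1$ take tensor products.

**Lemma 2.1.** *Let $Q\subset\mathbb R^d$ be a box, let $g:Q\to[-1,1]$ have complexity at most $D$, and let $r\ge1$. There is a closed set $Y$ with $\partial Q\subset Y\subset\overline Q$, of dimension less than $d$ and of complexity bounded in terms of $D$ and $r$, such that $g\in C^r(Q\setminus Y)$ and*
$$|\partial^\alpha g(z)|\le C_{d,r}\operatorname{dist}(z,Y)^{-|\alpha|},\qquad|\alpha|\le r.$$
*If $d=1$, then $g$ is monotone between consecutive points of $Y$.*

**Proof.** Let $Y$ consist of $\partial Q$, the points near which $g$ is not $C^{r+1}$, and the boundaries of the sets $\{\pm\partial^\alpha g>0\}$ for $|\alpha|\le r+1$. Its dimension and complexity are controlled by (S1) and (S2).

Put $\rho=\operatorname{dist}(z,Y)$. None of these derivatives changes sign on $B(z,\rho)$. Hence each $\partial^\alpha g$ with $|\alpha|<r$ is convex or concave along each coordinate line in that ball. A convex or concave function bounded by $M$ on $(-a,a)$ has derivative at most $2M/a$ in absolute value at $0$. Apply this $|\alpha|$ times, shrinking the radius by $\rho/(r+1)$ each time. ∎

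We define *cells* by induction. The point $I^0$ is a cell. A cell in $I^d$ is a set
$$\mathcal C=\{(x',y):x'\in\mathcal C',\ \alpha(x')<y<\beta(x')\},$$
where $\mathcal C'$ is a cell in $I^{d-1}$, the functions $0\le\alpha<\beta\le1$ are semialgebraic, and
$$\sup(\beta-\alpha)\le2\inf(\beta-\alpha).$$
Continuity is not required. The coordinate map
$$s_{\mathcal C}(x',y)=\Big(s_{\mathcal C'}(x'),\frac{y-\alpha(x')}{\beta(x')-\alpha(x')}\Big)$$
is a bijection from $\mathcal C$ onto $I^d$, and its complexity is called the complexity of $\mathcal C$. By Fubini's theorem, for $g\ge0$,
$$2^{-d}|\mathcal C|\int_{I^d}g\le\int_{\mathcal C}g\circ s_{\mathcal C}\le2^d|\mathcal C|\int_{I^d}g.\tag{2.1}$$

The essential point in the next lemma is that the exponent $c$ depends only on the dimension.

**Lemma 2.2.** *For each $d$ there is $c=c(d)$ with the following property. Given $D$, $k\ge1$ and $\varepsilon>0$, there are $D'$ and $h_0>0$ such that the following holds for all $h<h_0$ and all $N\ge1$. Let $\psi_1,\dots,\psi_N:I^d\to[0,1]$ have complexity at most $D$, and put $\Lambda=Nh^{-\varepsilon}$. Then there are at most $D'\Lambda^c$ disjoint cells of complexity at most $D'$ such that:*

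*(a) they cover $I^d$ up to a set of measure at most $D'\Lambda^ch^k$;*

*(b) for each cell $\mathcal C$ and each $i$, there is a polynomial $q:[0,1]^d\to[0,1]$ of degree at most $D'$ with $|\psi_i-q\circ s_{\mathcal C}|\le D'h^k$ on $\mathcal C$.*

**Proof.** The case $d=0$ is trivial, with $c(0)=0$. Let $d\ge1$ and $r=\lceil k/\varepsilon\rceil$.

*The functions on the base.* Lemma 2.1, applied to $y\mapsto\psi_i(x',y)$, gives a set $Y_i(x')\subset[0,1]$ containing $0$ and $1$. It has at most $M$ points, where $M$ depends only on $D$ and $r$. Its $j$-th smallest point, taken to be $1$ if there is none, is a function of $x'$ of bounded complexity by (S1). Let $\mathcal F$ be the list of these $NM$ functions.

Divide $[h^k,1-h^k]$ into $O(h^{-\varepsilon}\log(1/h))$ intervals $J$ with
$$|J|\le h^\varepsilon\operatorname{dist}(J,\{0,1\}).$$
Choose $r$ equally spaced interior points $\tau_{J,l}$ in each $J$. Let $j_0$ be the least integer with $2^{-j_0}\le h^k$. Apply the induction hypothesis to the following functions of $x'$, for all $a,b\in\mathcal F$:

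- the functions $\psi_i(x',a+\tau_{J,l}(b-a))$, set equal to zero where $a\ge b$;
- the indicator functions of $\{b>a\}$ and of $\{b-a>2^{-j}\}$, for $1\le j\le j_0$.

There are $O(\Lambda^3)$ of these functions, all of bounded complexity. We obtain $O(\Lambda^{4c(d-1)})$ cells $\mathcal C'$, which cover $I^{d-1}$ up to measure $O(\Lambda^{4c(d-1)}h^k)$.

*The cells.* Each of the indicator functions is constant on each $\mathcal C'$. Indeed, the polynomial approximating it takes the connected set $I^{d-1}$ into an $O(h^k)$ neighborhood of $\{0,1\}$. Thus the functions in $\mathcal F$ are in the same order at all points of $\mathcal C'$. Also, the gap between two consecutive distinct functions $a<b$ either is at most $h^k$ throughout $\mathcal C'$, or varies by at most a factor $2$.

Discard the gaps of the first kind. For each remaining gap and each $J$, form the cell
$$\mathcal C=\{(x',a+\tau(b-a)):x'\in\mathcal C',\ \tau\in\operatorname{int}J\}.$$
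The uncovered part of each fiber over $\mathcal C'$ has length at most $(NM+2)h^k$. This gives the bound on the number of cells and (a), with $c(d)=4c(d-1)+2$.

*The approximation.* The interval $(a,b)$ does not meet $Y_i(x')$. Hence the $r$-th derivative of $\tau\mapsto\psi_i(x',a+\tau(b-a))$ is at most $C\operatorname{dist}(\tau,\{0,1\})^{-r}$. On $J$, this function therefore differs from its Lagrange interpolant at the points $\tau_{J,l}$ by $O(h^{\varepsilon r})=O(h^k)$.

The interpolant is a combination of $r$ fixed polynomials in the last coordinate of $s_{\mathcal C}$. By induction, its coefficients are within $O(h^k)$ of polynomials in $s_{\mathcal C'}$. So $|\psi_i-\tilde q\circ s_{\mathcal C}|\le\eta$ for a polynomial $\tilde q$ of bounded degree and some $\eta=O(h^k)$. Since $s_{\mathcal C}$ is onto $I^d$, the polynomial $q=(\tilde q+\eta)/(1+2\eta)$ satisfies (b). ∎

## §3. Approximation classes and their calculus

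Let $Q\subset\mathbb R^d$ be a box. When cells are used, we identify $Q$ with $I^d$ by an affine map. In this section $c$ denotes constants that depend only on dimensions of boxes.

A *block* is a function $p\circ\psi$, where $\psi:Q\to[0,1]^L$ is semialgebraic and $p$ is a complex polynomial on $\mathbb R^L$. Its *complexity* is that of $\psi$, its *degree* is that of $p$, and its *height* is $\sup_{[0,1]^L}|p|$. A bounded semialgebraic function is a block of degree one. A product of two blocks is a block, as one sees by concatenating the maps $\psi$.

**Definition 3.1.** Let $\sigma\ge0$ and $\varepsilon>0$. A family $v=(v_h)$ belongs to $\mathcal S_{\sigma,\varepsilon}$ if there is a $D$ such that, for small $h$, the function $v_h$ is a sum of at most $Dh^{-\varepsilon}$ blocks with
$$\text{complexity}\le D,\qquad\text{degree}\le Dh^{-\sigma-\varepsilon},\qquad\text{height}\le h^{-D}.$$
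For a family $w$ in $L^2(Q)$, let $\theta_\sigma(w)$ be the supremum of the real numbers $\theta$ with this property: for every $\varepsilon>0$, some $v\in\mathcal S_{\sigma,\varepsilon}$ satisfies $\|w_h-v_h\|_{L^2}=O(h^\theta)$. The family is *tame* if $\theta_0(w)=\infty$. It is *moderate* if $\sup|w_h|\le h^{-K}$ for some $K$.

A function $u\in L^2(Q)$ is regarded as a constant family. Taking $v=0$ shows that $\theta_\sigma(u)\ge0$. Each $\mathcal S_{\sigma,\varepsilon}$ is a vector space, and
$$\mathcal S_{\sigma,\varepsilon}\cdot\mathcal S_{\sigma,\varepsilon}\subset\mathcal S_{\sigma,2\varepsilon},\qquad\mathcal S_{0,\varepsilon}\subset\mathcal S_{\sigma,\varepsilon}\subset\mathcal S_{0,\sigma+\varepsilon}.\tag{3.1}$$
The following consequences of the definition will be used repeatedly.

(O1) $\theta_\sigma(w+w')\ge\min(\theta_\sigma(w),\theta_\sigma(w'))$. Also $\theta_\sigma(1_Aw)\ge\theta_\sigma(w)$ for a fixed semialgebraic set $A$.

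(O2) By (3.1), $w$ is tame if and only if $\theta_\sigma(w)=\infty$ for every $\sigma>0$.

(O3) If $w$ is tame, so is $(w_{h^M})$ for every $M\ge1$. Hence, if also $\|u-w_h\|_{L^2}=O(h^\gamma)$ for some $\gamma>0$, then $\theta_0(u)=\infty$.

**Lemma 3.1.** *Let $v\in\mathcal S_{\sigma,\varepsilon}$ and $k>0$. For small $h$ there are $O(h^{-c\varepsilon})$ disjoint cells of bounded complexity, covering $I^d$ up to measure $O(h^k)$, and polynomials $p_{\mathcal C}$, such that*
$$\Big\|v_h-\sum_{\mathcal C}1_{\mathcal C}\,p_{\mathcal C}\circ s_{\mathcal C}\Big\|_{L^2}=O(h^k).\tag{3.2}$$
*The $p_{\mathcal C}$ have degree $O(h^{-\sigma-\varepsilon})$ and are bounded on $[0,1]^d$ by a fixed power of $1/h$. The same cells can be used for finitely many families $v$.*

**Proof.** Apply Lemma 2.2, with a large $k'$ in place of $k$, to the $O(h^{-\varepsilon})$ components of all the maps $\psi$ occurring in $v_h$. On a cell $\mathcal C$, replace each block $p\circ\psi$ by $p\circ q\circ s_{\mathcal C}$, where $q:[0,1]^d\to[0,1]^L$ is the resulting polynomial map. Let $p_{\mathcal C}$ be the sum of the polynomials $p\circ q$.

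By Markov's inequality, the error on $\mathcal C$ is $O(h^{k'-K})$, with $K$ independent of $k'$. The complement of the cells has measure $O(h^{k'-c\varepsilon})$, and $v$ is moderate. Taking $k'$ large proves (3.2). ∎

Each term of the sum in (3.2) is a block, with $\psi=(1_{\mathcal C},1_{\mathcal C}s_{\mathcal C})$.

**Lemma 3.2.** *A function $u\in L^2(Q)$ is tame in the sense of (1.2) if and only if $\theta_0(u)=\infty$.*

**Proof.** If (1.2) holds, take $N=\lceil h^{-\varepsilon}\rceil$ and $k$ large.

Conversely, take $v\in\mathcal S_{0,\varepsilon}$ within $O(h)$ of $u$, and apply Lemma 3.1 with $k=1$. Divide $I^d$ into $O(h^{-3d\varepsilon})$ cubes of side at most $h^{3\varepsilon}$. On each cube replace $p_{\mathcal C}$ by a Taylor polynomial of degree $r-1$. By Markov's inequality the error is $O(h^{\varepsilon r-K})$ with $K$ independent of $r$, and this is $O(h)$ for large $r$.

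Thus $u$ is within $O(h)$ of a sum of $O(h^{-c\varepsilon})$ semialgebraic functions of bounded complexity, each bounded by a fixed power of $1/h$. Since $\varepsilon$ is arbitrary, (1.2) follows. ∎

**Lemma 3.3.** *Let $v\in\mathcal S_{\sigma,\varepsilon}$ on $Q\times Q'$, and let $k>0$. Then $\int_{Q'}v_h(\cdot,y)\,dy$ is within $O(h^k)$ in $L^2(Q)$ of a member of $\mathcal S_{\sigma,c\varepsilon}$. In particular, integrals of tame families are tame.*

**Proof.** It suffices to integrate out the last variable. We may replace $v_h$ by the sum in (3.2). Then
$$\int_I1_{\mathcal C}\,p_{\mathcal C}\circ s_{\mathcal C}\,dy=1_{\mathcal C'}\,(\beta-\alpha)\int_0^1p_{\mathcal C}(s_{\mathcal C'},\tau)\,d\tau.$$
The right side is a block with $\psi=(1_{\mathcal C'}(\beta-\alpha),1_{\mathcal C'}s_{\mathcal C'})$. Its degree is at most $\deg p_{\mathcal C}+1$, and its height is at most $\sup|p_{\mathcal C}|$. ∎

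In the next lemma the approximations to $u$ need not be bounded. The operators $\Pi_\mu$ repair this without changing the cells.

**Lemma 3.4.** *Let $u=(u_1,\dots,u_l)\in L^\infty(Q;\mathbb R^l)$ and $F\in C^\infty(\overline Q\times\mathbb R^l)$. Then*
$$\theta_\sigma(F(\cdot,u))\ge\min_i\theta_\sigma(u_i).$$

**Proof.** Extend $F$ smoothly and adjoin the coordinate functions, which are tame, to $u$. We may then assume that $F=F(u)$. Let $0<\theta<\min_i\theta_\sigma(u_i)$ and $\varepsilon>0$.

By Lemma 3.1, there are $O(h^{-c\varepsilon})$ disjoint cells of bounded complexity, covering $I^d$ up to measure $O(h^{2\theta})$, and vector polynomials $p_{\mathcal C}$ of degree at most $\mu=O(h^{-\sigma-\varepsilon})$, such that
$$\sum_{\mathcal C}\|u-p_{\mathcal C}\circ s_{\mathcal C}\|^2_{L^2(\mathcal C)}=O(h^{2\theta}).\tag{3.3}$$
Put $\tilde p_{\mathcal C}=\Pi_\mu(u\circ s_{\mathcal C}^{-1})$. By (J3), $|\tilde p_{\mathcal C}|\le M:=C\|u\|_{L^\infty}$ on $[0,1]^d$, and
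$$u\circ s_{\mathcal C}^{-1}-\tilde p_{\mathcal C}=(1-\Pi_\mu)(u\circ s_{\mathcal C}^{-1}-p_{\mathcal C}).$$
By (J3) and (2.1), the estimate (3.3) therefore also holds for $\tilde p_{\mathcal C}$.

By (J2), choose a polynomial $F_h$ of degree at most $h^{-\varepsilon}$ with $|F-F_h|=O(h^\theta)$ on $[-M,M]^l$. Since $F$ is Lipschitz on this cube,
$$\Big\|F(u)-\sum_{\mathcal C}1_{\mathcal C}\,(F_h\circ\tilde p_{\mathcal C})\circ s_{\mathcal C}\Big\|_{L^2}=O(h^\theta).$$
The polynomials $F_h\circ\tilde p_{\mathcal C}$ have degree $O(h^{-\sigma-2\varepsilon})$ and are uniformly bounded on $[0,1]^d$. So the sum belongs to $\mathcal S_{\sigma,c\varepsilon}$. ∎

**Lemma 3.5.** *The following families are moderate and tame.*

*(i) The product of two moderate tame families.*

*(ii) $F_h(z,g(z))$, where $g\in C^\infty(\overline Q)$ is real and, for some $K$ and all $\alpha,j$,*
$$|\partial_z^\alpha\partial_s^jF_h(z,s)|\le C_{\alpha j}h^{-K}(h+|s|)^{-j}.\tag{3.4}$$

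*(iii) $\int_{\mathbb R^p}e^{iS(z,\xi)}a(z,\xi)\chi(h\xi)\,d\xi$. Here $S$ is real, smooth on $\overline Q\times(\mathbb R^p\setminus0)$ and homogeneous of degree one in $\xi$; the symbol $a\in S^\kappa_{1,0}$ vanishes for $|\xi|\le1$; and $\chi\in C_0^\infty(\mathbb R^p)$.*

**Proof.** (i) Write $ww'-vv'=(w-v)w'+v(w'-v')$. Choose $v$ first. Since $v$ is moderate, we can then choose $v'$ to make the last term as small as required.

(ii) Divide $Q$ into $O(h^{-d\varepsilon})$ boxes $Q_i$ of side at most $h^\varepsilon$. Replacing $g$ on $Q_i$ by a Taylor polynomial $g_i$ of degree $r$ produces an error $O(h^{\varepsilon r-K-1})$.

Divide a bounded interval containing the values of the $g_i$ into $O(h^{-\varepsilon}\log(1/h))$ intervals $J$ with $|J|\le h^\varepsilon(h+\operatorname{dist}(J,0))$. On $Q_i\times J$, the function $F_h$ is within $O(h^{\varepsilon r-K})$ of a Taylor polynomial $F_{i,J}$ of degree $r$. The sum
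$$\sum_{i,J}1_{\{z\in Q_i,\ g_i(z)\in J\}}F_{i,J}(z,g_i(z))$$
belongs to $\mathcal S_{0,(d+2)\varepsilon}$, and $r$ is arbitrary.

(iii) Write $\xi=\rho\omega$, with $\omega$ parametrized by the usual box of angles. (If $p=1$, sum over $\omega=\pm1$.) The integral is the angular integral of $F_h(z,\omega,S(z,\omega))$, where
$$F_h(z,\omega,s)=\int_0^\infty e^{i\rho s}a(z,\rho\omega)\chi(h\rho\omega)\rho^{p-1}\,d\rho.$$
Let $K=\max(\kappa,0)+p$. Direct estimation gives $|\partial_s^jF_h|\le Ch^{-K-j}$. Integrating by parts $j$ times gives $|s^j\partial_s^jF_h|\le Ch^{-K}$. Derivatives in $z$ and in the angles obey the same bounds, so (3.4) holds. Now apply (ii) and Lemma 3.3. ∎

**Lemma 3.6.** *Functions of types $(A_1)$–$(A_3)$ are tame on every box.*

**Proof.** Type $(A_1)$ is covered by Lemma 3.4, since $x/|x|$ is bounded and semialgebraic.

For $(A_2)$, let $H$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. The family $H(\rho_i/h)$ is tame by Lemma 3.5(ii), and it is within $O(h^{1/2})$ of $1_{\{\rho_i>0\}}$ in $L^2$. Apply (O3) and Lemma 3.5(i).

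A function of type $(A_3)$ is, on a box, a smooth function plus finitely many integrals $\int e^{iS}a\,d\xi$ with nondegenerate phases. Take $\chi=1$ near $0$. For small $\gamma>0$, the symbol $a(1-\chi(h\xi))$ is $O(h^\gamma)$ in the class of order $\gamma$ higher than that of $a$. Lagrangian distributions of order less than $-n/4$ are locally in $L^2$, with norm controlled by the symbol seminorms [13, §25.1]. So the truncated integrals converge in $L^2$ at the rate $h^\gamma$. Apply Lemma 3.5(iii) and (O3). ∎

**Definition 3.2.** A bounded operator $A:L^2(Q')\to L^2(Q)$ is *tame* if there are a tame family $G_h$ on $Q\times Q'$ and $\gamma>0$ such that
$$\Big\|Ag-\int_{Q'}G_h(\cdot,y)g(y)\,dy\Big\|_{L^2(Q)}\le Ch^\gamma\|g\|_{H^{1/4}}.\tag{3.5}$$
The last norm is that of the extension of $g$ by zero.

**Lemma 3.7.** *Let $A$ be tame and $g\in L^2(Q')$. Then $\theta_\sigma(Ag)\ge\theta_\sigma(g)$. If in addition $A:L^2(Q')\to H^\delta(Q)$ is bounded, then*
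$$\theta_\sigma(Ag)\ge\theta_\sigma(g)+\sigma\delta.$$

**Proof.** Let $\theta<\theta_\sigma(g)$ and $\varepsilon>0$. Write $g=v_h+e_h$, with $v\in\mathcal S_{\sigma,\varepsilon}$ and $\|e_h\|_{L^2}=O(h^\theta)$.

By Lemma 2.1, the components of the maps $\psi$ in $v_h$ have uniformly bounded variation on coordinate lines. By Markov's inequality, the extension of $v_h$ by zero has supremum and variation on each such line at most $h^{-K}$, for some $K$. Hence $\|v_h(\cdot+y)-v_h\|_{L^2}^2\le Ch^{-2K}|y|$, and so $\|v_h\|_{H^{1/4}}\le Ch^{-K}$.

Given $k$, choose $M\ge1$ with $\gamma M\ge k+K$. By (O3), there is $\tilde G\in\mathcal S_{0,\varepsilon}$ with $\|G_{h^M}-\tilde G_h\|_{L^2}=O(h^{k+K})$. Then (3.5) gives
$$Av_h=\int\tilde G_h(\cdot,y)v_h(y)\,dy+O(h^k)\quad\text{in }L^2(Q).$$
By (3.1) and Lemma 3.3, $Av_h$ is within $O(h^k)$ of a member of $\mathcal S_{\sigma,c\varepsilon}$. Since $k$ is arbitrary and $\|Ae_h\|_{L^2}=O(h^\theta)$, the first assertion follows.

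Under the additional hypothesis, $\|Ae_h\|_{H^\delta}=O(h^\theta)$. By (J2), $Ae_h$ is within $O(h^{\theta+\sigma\delta})$ of its projection onto the polynomials of degree at most $\lceil h^{-\sigma}\rceil$. This projection is a single block, whose height is controlled by (J1). ∎

## §4. The solution operators of the linear equations

Let $U_0g$ and $U_1g$ solve $Pu=0$ with data $(g,0)$ and $(0,g)$. Let $EF$ solve $Pu=F$ with zero data. Duhamel's formula for (1.1) is
$$u=U_0\varphi_0+U_1\varphi_1+Ef(\cdot,u).\tag{4.1}$$
The propagation speed is bounded on $[0,T]$, so (4.1) makes sense for locally square integrable functions.

Put $Q_0=(-R,R)^n$ and $Q=(0,T)\times Q_0$. We let the operators act between these boxes by extension by zero and restriction.

**Proposition 4.1.** *Under $(P_1)$ or $(P_2)$, the operators $U_0,U_1:L^2(Q_0)\to L^2(Q)$ and $E:L^2(Q)\to L^2(Q)$ are tame. So are the operators $U_0(t),U_1(t),E(t)$ obtained by evaluating at a fixed $t\in(0,T]$. Moreover, $E:L^2(Q)\to H^\delta(Q)$ is bounded for some $\delta>0$.*

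**Proof under $(P_1)$.** Put $\nu=1/(m+2)$ and $\phi(t)=2\nu t^{1/(2\nu)}$. The operators $U_j(t)$ are Fourier multipliers $V_j(t,\xi)$, given by Bessel functions of order $\mp\nu$; see [23, §2] and [29]. By Poisson's integral,
$$V_0=\int_{-1}^1\cos(s\phi(t)|\xi|)\,\omega_-(s)\,ds,\qquad V_1=t\int_{-1}^1\cos(s\phi(t)|\xi|)\,\omega_+(s)\,ds,\tag{4.2}$$
where $\omega_\pm=c_\pm(1-s^2)^{\pm\nu-1/2}$ are probability densities.

The decay of Bessel functions gives $|V_1|\le Ct(1+\phi(t)|\xi|)^{-1/2-\nu}$. Since $2\nu\le\frac12+\nu$, we have on $[0,T]$
$$|V_0|\le1,\qquad|V_1|\le C\langle\xi\rangle^{-2\nu},\qquad|\partial_tV_j|\le C\langle\xi\rangle.\tag{4.3}$$
These bounds also hold for $m=0$. Further,
$$\widehat{EF}(t,\xi)=\int_0^tK(t,\tau,\xi)\hat F(\tau,\xi)\,d\tau,\qquad K=V_1(t)V_0(\tau)-V_0(t)V_1(\tau).\tag{4.4}$$
By (4.3), $E$ maps $L^2$ into $L^2_tH_x^{2\nu}\cap H^1_tH_x^{-1}$. By interpolation, it maps into $H^\delta$ with $\delta=2\nu/(1+2\nu)$.

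Define $V_{j,h}$ by restricting the integrals in (4.2) to $|s|<1-h$ and multiplying by $e^{-h|\xi|}$. Define $K_h$ from these as in (4.4). Since $\frac12-\nu\ge\frac16$,
$$|V_j-V_{j,h}|+|K-K_h|\le Ch^{1/6}\langle\xi\rangle^{1/4}.$$
This gives (3.5) in all cases. It remains to show that the regularized kernels are tame.

The multiplier $e^{-h|\xi|}\cos(\rho|\xi|)$ has the convolution kernel
$$\mathsf P_h(\rho,x)=c_n\operatorname{Re}\frac{h-i\rho}{((h-i\rho)^2+|x|^2)^{(n+1)/2}}.$$
This is semialgebraic, of complexity independent of $h$, and is $O(h^{-n})$. Because $\omega_\pm$ are even, the kernel of $V_{1,h}(t)V_{0,h}(\tau)$ is
$$t\iint_{|s|,|s'|<1-h}\mathsf P_{2h}\big(s\phi(t)+s'\phi(\tau),x-y\big)\,\omega_+(s)\omega_-(s')\,ds\,ds'.$$
Since $\nu$ is rational, the integrand is a moderate semialgebraic family of bounded complexity. This remains true after multiplying by $1_{\{\tau<t\}}$ or fixing $t$. By Lemma 3.3 the kernel is tame. The other term of $K_h$, and the $V_{j,h}$, are treated in the same way.

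**Proof under $(P_2)$.** Let $W(t,\tau)$ be the propagator for the pair $(u,\partial_tu)$. By the energy estimates, it is bounded on each $\mathcal H^s=H^s\times H^{s-1}$, uniformly for $t,\tau\in[0,T]$, and $E$ maps $L^2$ into $H^1$.

Take $\zeta\in C_0^\infty(\mathbb R^n)$ equal to $1$ near all points that can be reached from $\overline{Q_0}$ within time $T$. Lax's parametrix ([14], [27, Chapter VIII]) gives $\tau_0>0$ such that, for $|t-\tau|\le\tau_0$,
$$\zeta W(t,\tau)\zeta=A(t,\tau)\zeta+\mathcal R(t,\tau),\qquad Ag(x)=\sum_\pm\int e^{iS_\pm(t,\tau,x,\xi)}a_\pm(t,\tau,x,\xi)\hat g(\xi)\,d\xi.$$
Here $S_\pm$ and the entries of the matrices $a_\pm$ are as in Lemma 3.5(iii), with $z=(t,\tau,x)$, and $a_\pm$ are supported in $x\in\operatorname{supp}\zeta$. The kernel of $\mathcal R$ is smooth in all variables and supported in $x,y\in\operatorname{supp}\zeta$. Both $A$ and $\mathcal R$ are uniformly bounded on each $\mathcal H^s$.

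Let $\chi\in C_0^\infty$ equal $1$ near $0$, and put $W_h=A\chi(hD_x)\zeta+\mathcal R$. These operators are uniformly bounded on each $\mathcal H^s$, and
$$\|\zeta W\zeta-W_h\|_{\mathcal H^{1/4}\to\mathcal H^0}\le Ch^{1/4}.$$

Fix an integer $J\ge T/\tau_0$ and put $t_j=\tau+j(t-\tau)/J$. On data supported in $\overline{Q_0}$, the operator $W(t,\tau)$ is the product of the $J$ operators $\zeta W(t_j,t_{j-1})\zeta$. By telescoping, it differs from
$$W_h(t_J,t_{J-1})\cdots W_h(t_1,t_0)\tag{4.5}$$
by $O(h^{1/4})$ as an operator from $\mathcal H^{1/4}$ to $\mathcal H^0$.

By Lemma 3.5(ii) and (iii), the kernel of each factor in (4.5) is moderate and tame as a function of $(t,\tau,x,y)$. The same is true when $t$ or $\tau$, or both, are held fixed. The intermediate variables range over a box containing $\operatorname{supp}\zeta$. So the kernel of (4.5) is tame by Lemmas 3.5(i) and 3.3.

Finally, $U_0(t)$ and $U_1(t)$ are the entries in the first row of $W(t,0)$, and the kernel of $E$ is $1_{\{\tau<t\}}$ times the upper right entry of $W(t,\tau)$. This proves (3.5) for all the operators. ∎

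## §5. Local existence for the Riemann problem

Let $X^s$ be the space with norm
$$\|g\|_s=(2\pi)^{-n}\int\langle\xi\rangle^s|\hat g(\xi)|\,d\xi.$$
We have $\|g\|_{L^\infty}\le\|g\|_0$. For $0<s<1$, the space $X^s$ is a Banach algebra contained in $C^s$, and
$$\|g_1g_2\|_s\le\|g_1\|_s\|g_2\|_0+\|g_1\|_0\|g_2\|_s.\tag{5.1}$$
That smooth functions operate on such weighted algebras goes back to Leblanc [17]. We include a proof.

**Lemma 5.1.** *Let $0<s<1$, and let $F\in C^\infty(\mathbb R^n\times\mathbb R)$ have compact support in $x$. Then $g\mapsto F(\cdot,g)$ is bounded and Lipschitz, with values in $X^s$, on bounded sets of real functions in $X^s$. The bounds involve only the support of $F$ in $x$ and finitely many of its derivatives.*

**Proof.** Let $\|g\|_s\le M$. After cutting off $F$ for large $|u|$, we can write
$$F(x,g)=\int\tilde F(x,\lambda)e^{i\lambda g}\,d\lambda,$$
where $\tilde F$ is a Schwartz function with compact support in $x$.

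Put $\rho=(1+|\lambda|)^{1/s}$. Split $g=g'+g''$ into its parts with frequencies $|\xi|\le\rho$ and $|\xi|>\rho$; both are real. Then $\|\lambda g''\|_0\le M$, so (5.1) and the exponential series give
$$\|e^{i\lambda g''}-1\|_s\le|\lambda|Me^M.$$
Also $|\partial^\alpha g'|\le M\rho^{|\alpha|}$. Since $H^{n+1}\subset X^s$, the norm $\|\tilde F(\cdot,\lambda)e^{i\lambda g'}\|_s$ decreases rapidly in $\lambda$. Multiplying these bounds and integrating in $\lambda$ proves boundedness. Applying this to $\partial_uF$ gives the Lipschitz bound. ∎

**Proof of Theorem 1.3.** We first show that $g1_\Omega\in X^{-\varepsilon}$ for every $\varepsilon>0$, when $g\in C_0^\infty$ and $\Omega$ is a convex polyhedron. Intersect $\Omega$ with a large cube, triangulate, and use a partition of unity. After an affine change of variables, this reduces the claim to functions
$$g\,1_{\{x_1>0,\dots,x_l>0\}},\qquad l\le n.$$
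Their mixed derivatives in distinct variables are finite measures. So their Fourier transforms are $O(\prod_{i=1}^n\langle\xi_i\rangle^{-1})$, which proves the claim.

Thus $\varphi_1\in X^{-\varepsilon}$. Since $\varphi_0$ is continuous, its first derivatives are of the same form as $\varphi_1$, and so $\varphi_0\in X^{1-\varepsilon}$.

Fix $0<s<2\nu$, where $\nu=1/(m+2)$. By (4.3) and dominated convergence,
$$U_0\varphi_0+U_1\varphi_1\in C([0,T];X^s).$$
By (4.4), $E$ has norm $O(T)$ on this space for $T\le1$. By Lemma 5.1, applied to $f$ and $\partial_tf$, the right side of (4.1) is a contraction on a ball of real functions in this space when $T$ is small. This gives a solution $u$.

By (4.3), $u$ is Lipschitz in $t$ with values in $X^{-2}$. Interpolating with the bound in $X^s$ shows that it is Hölder continuous in $t$ with values in $X^0$. Hence $u$ is Hölder continuous in $(t,x)$.

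The difference $w$ of two bounded solutions satisfies $\|w(t)\|_{L^2}\le C\int_0^t\|w(\tau)\|_{L^2}\,d\tau$ by (4.4), so it vanishes. The data are sums of functions of type $(A_2)$, so the last assertion follows from Theorem 1.1, which is proved next. ∎

## §6. Proofs of Theorems 1.1 and 1.2

**Proof of Theorem 1.2.** Let $c_0$ exceed the propagation speed, let $R_0>0$, and put
$$\Omega=\{(t,x):0<t<T,\ |x|<R_0+c_0(T-t)\}.$$
Choose a box $Q=(0,T)\times Q_0$ containing $\Omega$, and put $w=1_\Omega u\in L^\infty(Q)$. By (4.1) and finite propagation speed,
$$w=1_\Omega\Big(U_0\varphi_0+U_1\varphi_1+E\big(1_\Omega f(\cdot,w)\big)\Big),\tag{6.1}$$
where the data are restricted to $Q_0$.

Fix $\sigma>0$. By Proposition 4.1 and Lemma 3.7, the first two terms have $\theta_\sigma=\infty$. By Lemma 3.4 and (O1),
$$\theta_\sigma(1_\Omega f(\cdot,w))\ge\theta_\sigma(w).$$
The second part of Lemma 3.7, applied to $E$ in (6.1), now gives
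$$\theta_\sigma(w)\ge\theta_\sigma(w)+\sigma\delta.$$
Since $\theta_\sigma(w)\ge0$, we conclude that $\theta_\sigma(w)=\infty$. This holds for every $\sigma>0$, so $w$ is tame by (O2) and Lemma 3.2.

It follows that $1_\Omega f(\cdot,w)$ is tame. For $|x|<R_0$,
$$u(t,\cdot)=U_0(t)\varphi_0+U_1(t)\varphi_1+E(t)\big(1_\Omega f(\cdot,w)\big),$$
and the right side is tame by Proposition 4.1 and Lemma 3.7. Since $R_0$ is arbitrary, the theorem follows. ∎

It remains to describe the local structure of tame functions.

**Proposition 6.1.** *Let $u$ be real and tame on a box $Q\subset\mathbb R^d$.*

*(i) For $k>0$ and $0<\varepsilon<1$, there are $r$ and $C$ with the following property. For small $h$ there is a union $Z_h$ of at most $Ch^{1-d-\varepsilon}$ open balls of radius $h$ such that, for every $z\in\overline Q\setminus Z_h$, we have $B(z,h)\subset Q$ and*
$$\|u-q\|_{z,h}\le Ch^k$$
*for some polynomial $q$ of degree less than $r$.*

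*(ii) For $s>d-1$ and $\eta>0$, there are $v\in C^\infty(\mathbb R^d)$ and balls with radii $r_i$, $\sum r_i^s<\eta$, such that at every point of $Q$ outside these balls, $u$ is regular and has the Taylor series of $v$. In particular, $\dim_H\Sigma(u)\le d-1$.*

**Proof.** (i) Take $N=\lceil h^{-\varepsilon/2}\rceil$ in (1.2). We obtain $g=\sum_{i\le N}g_i$, with real $g_i$ of bounded complexity, such that
$$\|u-g\|_{L^2}\le h^{k+d/2},\qquad|g_i|\le h^{-K}$$
for some $K$. Fix $r$ with $\varepsilon r/2\ge k+K+1$. Let $Y_i$ be the set given by Lemma 2.1 for $h^Kg_i$, and put $\rho=h^{1-\varepsilon/2}$.

By (S3), the points within distance $\rho$ of $\bigcup Y_i$ are covered by at most
$$CN\rho^{1-d}(\rho/h)^d\le Ch^{1-d-\varepsilon}$$
balls of radius $h$. Let $Z_h$ be their union.

For $z\in\overline Q\setminus Z_h$, the derivatives of $g$ of order $r$ are $O(Nh^{-K}\rho^{-r})$ on $B(z,h)$. On that ball, $g$ therefore differs from its Taylor polynomial of degree $r-1$ by $O(Nh^{-K+\varepsilon r/2})=O(h^k)$.

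(ii) Fix $\varepsilon$ with $d-1+\varepsilon<s$. For each integer $l\ge0$, apply (i) with $k=l+\frac12$. Choose $j_l$ so large that the balls forming the sets $Z_{2^{-j}}$, $j\ge j_l$, satisfy $\sum r_i^s<2^{-l-1}\eta$. Let $F$ be the compact set of points of $\overline Q$ outside all these balls, for all $l$.

Fix $l$ and $z\in F$, and let $q_j$ be the polynomial given by (i) for $h=2^{-j}$. Since all norms on the polynomials of degree less than $r$ are equivalent,
$$|\partial^\alpha(q_{j+1}-q_j)(z)|\le C2^{-j(k-|\alpha|)}.$$
For $|\alpha|\le l$, the numbers $\partial^\alpha q_j(z)$ therefore converge, with error $O(2^{-j(k-|\alpha|)})$. For $|\alpha|>l$, they are $O(2^{j(|\alpha|-k)})$. The limits define a polynomial $\mathsf T_z^l$ of degree at most $l$ such that
$$\|u-\mathsf T_z^l\|_{z,h}\le C_lh^{l+1/2}\qquad(z\in F,\ h\le2^{-j_l}),\tag{6.2}$$
with $C_l$ independent of $z$. Thus every point of $F$ is regular.

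For nearby $z,z'\in F$, put $h=|z-z'|$ and apply (6.2) on $B(z,h)\subset B(z',2h)$. This gives
$$|\partial^\alpha(\mathsf T_z^l-\mathsf T_{z'}^l)(z)|\le C_l|z-z'|^{l+1/2-|\alpha|},\qquad|\alpha|\le l.$$
These are the compatibility conditions of Whitney's extension theorem [28], for every $l$. That theorem provides $v$. Since $s>d-1$ and $\eta>0$ are arbitrary, the dimension bound follows. ∎

**Proof of Theorem 1.1.** By Lemma 3.6 and Theorem 1.2, both $u$ and each $u(t,\cdot)$ are tame. Parts (i) and (ii) follow from Proposition 6.1, with $d=n+1$ and $d=n$.

For (iii), let $u$ be Hölder continuous with exponent $a\in(0,1]$ near a regular point $z$. Put $d=n+1$ and $g=u-\mathsf T_z^{l'}$, where $l'>(l+1)(1+\frac d{2a})$. Suppose that $|g(y)|\ge h^{l+1}$, where $h=|y-z|$ is small.

Then $|g|\ge h^{l+1}/2$ on a ball about $y$ of radius $c\,h^{(l+1)/a}\le h$. Hence
$$\|g\|_{z,2h}\ge c\,h^{(l+1)(1+d/(2a))},$$
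which is impossible for small $h$. Since $\mathsf T_z^{l'}-\mathsf T_z^l=O(|y-z|^{l+1})$, part (iii) follows. ∎

We finish with the example announced in Remark 1.1.

**Example 6.2.** Let $P=\partial_t^2-\Delta$, $n=3$, $f=0$ and $\varphi_0=0$. Write $x=(x',x_3)$. Choose disjoint disks $B(p_j,r_j)$ in a bounded part of $\mathbb R^2$, with $r_j\to0$, that accumulate at every point of a segment $\ell\subset\mathbb R^2\times\{0\}$.

Let $b\in C_0^\infty(B(0,1))$ be radial, with a simple zero at radius $1/2$. If $c_j>0$ tends to zero fast enough, then $g(x')=\sum c_jb((x'-p_j)/r_j)$ belongs to $C_0^\infty$. Put
$$\varphi_1=1_{\{0<x_3<g(x')\}}.$$
This is of type $(A_2)$, and Kirchhoff's formula gives $|u|\le t$. So Theorem 1.1 applies.

Along the circle $|x'-p_j|=r_j/2$, $x_3=0$, the surfaces $x_3=0$ and $x_3=g$ meet transversally. There $\varphi_1$ is, in suitable coordinates, the indicator function of a quadrant times a line. Hence $WF(\varphi_1)$ contains the whole conormal bundle of the circle, minus the zero section. Every direction in $\mathbb R^3$ is conormal to the circle at some point. Since wave front sets are closed,
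$$WF(\varphi_1)\supset\ell\times(\mathbb R^3\setminus0).$$

The two half-waves making up $u=|D_x|^{-1}\sin(t|D_x|)\varphi_1$ have disjoint wave front sets. Thus $\operatorname{sing\,supp}u$ contains every cone $\{|x-p|=t\}$ with $p\in\ell$. The union of these cones has interior points, whereas $\dim_H\Sigma(u)\le3$.
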